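\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\om{\omega}
\def\g{\gamma}
\def\ds{\displaystyle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Sharp estimates of the Lempert function]{Sharp estimates of the Lempert function and the quasi-hyperbolic distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32F45, 51M10}

\keywords{Lempert function, Kobayashi distance, quasi-hyperbolic distance, Dini condition}

\begin{document}

\begin{abstract}
The upper bound of Nikolov and Andreev is proved with the optimal range of constants, in all dimensions, and for the Lempert function in place of the Kobayashi distance. The exact condition on the modulus of continuity $\om$ of the normal is found. It is $\int_0\om(t)\,dt/t<\infty$ for the Lempert function and the Kobayashi distance, and $\int_0\om(t)^2dt/t<\infty$ for the quasi-hyperbolic distance.
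\end{abstract}

\maketitle

\section{Introduction and results}

The Lempert function of a domain $D\subset\C^n$ is
$$l_D(z,w)=\inf\{\tanh^{-1}|\alpha|:\varphi\in\mathcal O(\D,D),\ \varphi(0)=z,\ \varphi(\alpha)=w\}.$$
It majorizes the Kobayashi distance $k_D,$ which is obtained by integrating the Kobayashi metric $\kappa_D.$ For $n=1$ one has $l_D=k_D,$ but for $n\ge2$ the triangle inequality may fail for $l_D.$

For a domain $D\subsetneq\R^n$ write $d=\operatorname{dist}(\cdot,\partial D).$ The quasi-hyperbolic distance $h_D$ is the length distance of the metric $|du|/d(u).$ Put
$$s_D(z,w)=2\sinh^{-1}\frac{|z-w|}{2\sqrt{d(z)d(w)}},\quad
v^c_D(z,w)=2\log\left(1+\frac{c|z-w|}{\sqrt{d(z)d(w)}}\right).$$
Then $s_D\le v_D^1,$ and $h_D=s_D$ for a half-space.

By a {\it modulus} we mean a continuous concave nondecreasing function $\om$ on $[0,\infty)$ which vanishes exactly at $0.$ It is {\it Dini} if $\int_0^1\om(t)\,dt/t<\infty,$ and {\it square-Dini} if $\int_0^1\om(t)^2dt/t<\infty.$ A $\mathcal C^1$-smooth point $a\in\partial D$ is {\it $\mathcal C^{1,\om}$-smooth} if the inner unit normal satisfies $|n_b-n_{b'}|\le C\om(|b-b'|)$ near $a.$ Every $\mathcal C^1$-smooth point is $\mathcal C^{1,\om}$-smooth for some $\om,$ and it is Dini-smooth when $\om$ can be taken Dini.

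Our starting point is the following refinement of an estimate of Forstneri\v c and Rosay \cite{FR}.

\begin{proposition}\label{NA}\cite[Theorem 7]{NA} If $a$ is a Dini-smooth boundary point of a domain $D$ in $\C^n,$ resp. $\R^n,$ and $c>1+\sqrt2/2,$ then $2k_D\le v_D^c,$ resp. $h_D\le v_D^c,$ near $a.$
\end{proposition}

Nikolov and Thomas \cite{NT1} reached all $c>1$ under stronger assumptions: $a$ is $\mathcal C^{1,1}$-smooth, or $D$ is planar and $a$ is log-Dini smooth. In these cases they showed that $h_D-s_D\to0$ at $a.$ For planar Dini-smooth points, $2k_D-s_D\to0$ by \cite{NTA}.

A nonisotropic bound is also known. For $z\in D$ let $z^*$ be any nearest boundary point, and let $n_z=n_{z^*}.$ By \cite{NT2}, near a $\mathcal C^{1,1}$-smooth point,
\begin{equation}\label{known}
k_D(z,w)\le\log\left(1+C\,\frac{|\langle z-w,n_z\rangle|+|z-w|^2+|z-w|\sqrt{d(z)}}{\sqrt{d(z)d(w)}}\right).
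\end{equation}
Near strongly pseudoconvex points this holds for $l_D$ as well, and it can be reversed with another constant \cite{KNO,NT2}. Near non-semipositive points there are better bounds, of a different nature \cite{NT2,EN}. For $l_D$ on a general bounded $\mathcal C^{1,\alpha}$-smooth domain, Nikolov, Pflug and Thomas \cite{NPT} proved that $2l_D(z,w)\le-\log d(z)-\log d(w)+C.$

Our main result is an estimate for $l_D$ which is valid near every $\mathcal C^1$-smooth point. Let $\tau$ be the inverse function of $\psi(t)=t\om(t).$ We allow a second modulus $\eta,$ such that for some $C,$ all $b\in\partial D$ near $a$ and all small $\zeta\in\C,$
\begin{equation}\label{slice}
b+\zeta n_b\in D\quad\mbox{if}\quad\Re\zeta>C|\zeta|\eta(|\zeta|).
\end{equation}
At a $\mathcal C^{1,\om}$-smooth point one may always take $\eta=\om.$ Throughout the paper,
$$d(z)\le d(w),\qquad\delta=d(z),\qquad r=|z-w|>0.$$

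\begin{theorem}\label{main} (a) Let $a$ be a $\mathcal C^{1,\om}$-smooth boundary point of a domain $D$ in $\C^n,$ and let $\eta$ satisfy \eqref{slice}. There are a neighborhood $U$ of $a$ and $C>0$ such that, for $z,w\in D\cap U,$
$$\sinh l_D(z,w)\le\frac{|\langle z-w,n_z\rangle|+Cr\,\om(r+\tau(\delta))}{2\sqrt{d(z)d(w)}}\,
\exp\left(C\int_\delta^{\delta+r}\frac{\eta(t)}{t}\,dt\right).$$

\noindent(b) If $D$ is bounded and $\mathcal C^{1,\om}$-smooth, then this holds with $\eta=\om$ for all $z,w\in D.$
\end{theorem}

For $\om(t)=\eta(t)=t^\alpha,$ $0<\alpha\le1,$ the exponential can be absorbed, and (a) becomes
$$\sinh l_D(z,w)\le\frac{|\langle z-w,n_z\rangle|+C\bigl(r^{1+\alpha}+r\delta^{\alpha/(1+\alpha)}\bigr)}{2\sqrt{d(z)d(w)}}.$$
In particular, \eqref{known} holds for $l_D$ near any $\mathcal C^{1,1}$-smooth point, with the best coefficient at the normal term. The next corollary is immediate from Theorem \ref{main} and the inequality $\sinh^{-1}(t/2)\le\log(1+t).$

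\begin{corollary}\label{dini} (a) Let $a$ be a Dini-smooth boundary point of a domain $D$ in $\C^n$ or, more generally, a $\mathcal C^1$-smooth point at which \eqref{slice} holds with a Dini modulus. Then for every $c>1$ one has, near $a,$
$$\sinh l_D\le c\sinh(s_D/2)\quad\mbox{and hence}\quad2k_D\le2l_D\le v_D^c.$$

\noindent(b) If $D$ is bounded and Dini-smooth, then $2l_D\le v_D^c$ on $D\times D$ for some $c.$
\end{corollary}

Thus the Dini condition is needed only on the complex normal lines, and only from inside. For example, (a) applies to the tube over any $\mathcal C^1$-smooth domain in $\R^n,$ with $\eta(t)=t.$ Part (b) contains both the complex case of \cite[Corollary 8]{NA} and the bound from \cite{NPT}.

For $h_D$ the estimate is two-sided, and $\om$ enters the integral quadratically. We assume $n\ge2,$ since $h_D=s_D$ near $a$ when $n=1.$

\begin{theorem}\label{qh} Let $a$ be a $\mathcal C^{1,\om}$-smooth boundary point of a domain $D$ in $\R^n.$ There are a neighborhood $U$ of $a$ and $C>0$ such that, for $z,w\in D\cap U,$
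$$-C\om(\delta+r)\le\log\frac{\sinh(h_D(z,w)/2)}{\sinh(s_D(z,w)/2)}\le C\om(\delta+r)+C\int_\delta^{\delta+r}\frac{\om(t)^2}{t}\,dt.$$
\end{theorem}

Since $(\log\sinh)'\ge1,$ we obtain the following.

\begin{corollary}\label{sq} (a) If $\om$ is square-Dini in Theorem \ref{qh}, then $h_D(z,w)-s_D(z,w)\to0$ as $z,w\to a,$ and $h_D\le v_D^c$ near $a$ for every $c>1.$

\noindent(b) Under the assumptions of Corollary \ref{dini} (a),
$$\limsup_{z,w\to a}\,(2l_D(z,w)-h_D(z,w))\le0.$$
\end{corollary}

Part (b) replaces $k_D$ by $l_D,$ and $2\log(2+\sqrt2)$ by $0,$ in \cite[Corollary 10]{NA}.

Neither the range of $c$ nor the conditions on $\om$ can be improved. To state this, put $\phi(t)=\int_0^t\om$ and
$$D_\om=\{(x_1,x')\in\R\times\R^{m-1}:x_1>\phi(|x'|)\},\quad m\ge2.$$
In the complex case, $m=2n$ and $x_1=\Re z_1.$

\begin{proposition}\label{sharp} The convex domain $D=D_\om$ is $\mathcal C^{1,\om}$-smooth at $0.$

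\noindent(a) If $\om$ is not Dini, then for no $c$ does $2k_D\le v_D^c$ hold near $0.$

\noindent(b) If $\om$ is not square-Dini, then for no $c$ does $h_D\le v_D^c$ hold near $0.$

\noindent(c) The inequality $2k\le v^1$ fails near every boundary point of the unit ball. The inequality $h\le v^1$ fails near every boundary point of its exterior.
\end{proposition}

So, for a given modulus, the bound for $l_D$ or $k_D$ holds at all $\mathcal C^{1,\om}$-smooth points if and only if $\om$ is Dini. The bound for $h_D$ holds at all such points if and only if $\om$ is square-Dini. If $\om(t)=(\log1/t)^{-\alpha}$ near $0,$ these conditions read $\alpha>1$ and $\alpha>1/2.$

The proofs in \cite{FR,NA,NT2} move $z$ and $w$ inwards along the normals and apply the triangle inequality. We instead blend the two complex normal lines into one holomorphic curve, and use the triangle inequality only in its parameter domain. Passing to a planar domain along a curve with prescribed normal directions is an idea from \cite{NPT}; Hermite interpolation is also used for $l_D$ in \cite{EN}.

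Section 2 collects some elementary estimates. Theorems \ref{main} and \ref{qh} are proved in Sections 3 and 4, and Proposition \ref{sharp} in Section 5.

\section{Preliminaries}

The letter $C$ denotes positive constants, varying from line to line, which depend only on $D,$ $a$ and the moduli. The real scalar product is written $X\cdot Y.$ By concavity, $\om(t)/t$ is nonincreasing. Hence $\om(\lambda t)\le\lambda\om(t)$ for $\lambda\ge1,$ and $\psi(s+t)\le4\psi(s)+4\psi(t).$ We set $\eps=\om(\delta+r).$

In a ball centered at $a$ we have $D=\{\varrho>0\},$ where $\varrho=x_1-f(x')$ in suitable orthonormal coordinates, $1\le|\nabla\varrho|\le2,$ and $\nabla\varrho$ has modulus of continuity at most $C\om.$ So, for $b\in\partial D$ and $u,u+Y$ in this ball,
\begin{equation}\label{taylor}
|\varrho(u+Y)-\varrho(u)-\nabla\varrho(b)\cdot Y|\le C|Y|\om(|u-b|+|Y|).
\end{equation}
Taking $u=b,$ we get for $b,b'\in\partial D$ near $a$ that $|(b'-b)\cdot n_b|\le C\psi(|b'-b|),$ and
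\begin{equation}\label{in}
b+Y\in D\quad\mbox{if}\quad Y\cdot n_b>C\psi(|Y|).
\end{equation}
(For large $C$ the last inequality forces $Y$ to be small.) If $u,v\in D$ are near $a,$ then $|u^*-v^*|\le2(d(v)+|u-v|).$ Therefore
\begin{equation}\label{normal}
|n_u-n_v|\le C\om(d(v)+|u-v|);\quad\mbox{in particular,}\quad|n_w-n_z|\le C\eps.
\end{equation}

If $\g$ is a Lipschitz curve in $D$ near $a,$ then
\begin{equation}\label{der}
(d\circ\g)'=\g'\cdot n_\g\quad\mbox{almost everywhere,}
\end{equation}
because $|\g(t)-\g(s)^*|-d(\g(t))$ is nonnegative and vanishes at $t=s.$ Next,
\begin{equation}\label{diff}
|d(w)-d(z)-(w-z)\cdot n_z|\le Cr\eps.
\end{equation}
For $r<\delta$ this follows by integrating \eqref{der} over $[z,w].$ For $r\ge\delta$ it follows by writing the left side as $|d(w)(1-n_w\cdot n_z)-(w^*-z^*)\cdot n_z|.$

Let $\Pi=\{\Re\zeta>0\}\subset\C,$ so that $2k_\Pi=h_\Pi=s_\Pi.$ Parametrize the geodesic of $\Pi$ from $p$ to $q$ by Euclidean arc length, as $\zeta(s)=x(s)+iy(s),$ $0\le s\le\ell.$ Then
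\begin{equation}\label{geo}
\begin{gathered}
\ell\le\tfrac\pi2|p-q|,\qquad|y'|\le\pi x/\ell,\\
\Re p+s\le7x(s)\quad(s\le2\ell/3),\\
\Re q+\ell-s\le7x(s)\quad(s\ge\ell/3).
\end{gathered}
\end{equation}
Indeed, the geodesic is a horizontal segment, or an arc of a semicircle of radius $R\ge\ell/\pi$ on which $|y'|=x/R.$ In both cases $x$ is concave and $x(s)\ge\frac2\pi\min(s,\ell-s).$ Thus $x(s)\ge\Re p/3$ and $x(s)\ge s/\pi$ for $s\le2\ell/3,$ and symmetrically at $q.$

By the concavity of $\log\sinh,$
\begin{equation}\label{sinh}
\sinh(t+u)\le e^{u\coth t}\sinh t,\qquad t>0,\ u\ge0.
\end{equation}

Finally, let $Q(\lambda)=A+\Re(B\lambda)-M|\lambda|^2$ with $A,M>0.$ For the disc $\Delta=\{Q>0\}$ one has
\begin{equation}\label{disc}
\kappa_\Delta(0;1)=\frac{\sqrt{|B|^2+4AM}}{2Q(0)},\qquad
\sinh k_\Delta(0,1)=\frac{\sqrt{|B|^2+4AM}}{2\sqrt{Q(0)Q(1)}},
\end{equation}
the latter provided that $Q(1)>0.$

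\section{Proof of Theorem \ref{main}}

If $\varphi$ is holomorphic on an open subset of $\C,$ and $\g$ joins $p$ to $q$ in $G=\varphi^{-1}(D),$ then
\begin{equation}\label{pull}
l_D(\varphi(p),\varphi(q))\le\int_\g\kappa_G(\zeta;1)|d\zeta|.
\end{equation}
This is because $l=k$ on the component of $G$ containing $\g.$ To estimate $\kappa_G,$ put
$$[Y]_{u,t}=|\langle Y,n_u\rangle|+|Y|\om(|Y|+t),\qquad u\in D,\ t\ge0.$$
Note that $[\lambda Y]_{u,t}\le C|\lambda|[Y]_{u,t}$ for bounded $\lambda\in\C.$

\begin{lemma}\label{key} There are $c_0,C>0$ with the following property. Let $u\in D$ be near $a,$ $p=d(u)$ and $\mu>0.$ Let $\varphi:\Pi\to\C^n$ be a holomorphic map such that
$$[\varphi(\zeta)-u^*-\zeta n_u]_{u,|\zeta|}\le\mu|\zeta-p|^2\quad\mbox{whenever}\quad\mu|\zeta-p|^2<\Re\zeta.$$
If $x=\Re\zeta_0,$ $p+|\zeta_0-p|\le7x$ and $\eta(x)+\mu x\le c_0,$ then $\zeta_0\in G=\varphi^{-1}(D)$ and
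$$\kappa_G(\zeta_0;1)\le\frac1{2x}+C\frac{\eta(x)}x+C\mu.$$
\end{lemma}

\noindent{\it Proof.} We first check that, for some $C_0\ge1,$
\begin{equation}\label{in2}
u^*+\zeta n_u+Y\in D\quad\mbox{if}\quad\Re\zeta>C_0\bigl(|\zeta|\eta(|\zeta|)+[Y]_{u,|\zeta|}\bigr).
\end{equation}
For large $C_0$ this inequality forces $\zeta$ and $Y$ to be small, and \eqref{slice} applies to $\zeta-\frac12\Re\zeta.$ Since $\nabla\varrho\cdot n_u\ge1/2$ near $a,$ we get $\varrho(u^*+\zeta n_u)>\frac14\Re\zeta.$ By \eqref{taylor}, adding $Y$ changes $\varrho$ by at most $C[Y]_{u,|\zeta|}.$ This proves \eqref{in2}.

Now write $\zeta=\zeta_0+x\lambda.$ Both $|\zeta|$ and $|\zeta-p|$ are at most $x(7+|\lambda|).$ Hence
$$C_0\bigl(|\zeta|\eta(|\zeta|)+\mu|\zeta-p|^2\bigr)\le Mx(1+|\lambda|^2),\quad M=50C_0(\eta(x)+\mu x).$$
Choose $c_0$ so that $M\le1/2.$ By \eqref{in2}, $\zeta\in G$ whenever $1+\Re\lambda>M(1+|\lambda|^2).$ Then \eqref{disc} gives
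$$\kappa_G(\zeta_0;1)\le\frac{\sqrt{1+4M}}{2x(1-M)}\le\frac{1+6M}{2x}.\qed$$

\noindent{\it Proof of Theorem \ref{main}.} (a) Set
$$N=|\langle w-z,n_z\rangle|,\qquad E=r\om(r+\tau(\delta)),\qquad I=\int_\delta^{\delta+r}\frac{\eta(t)}t\,dt.$$
As $\eta(t)/t$ is nonincreasing, $\int_\delta^{\delta+\lambda r}\eta(t)\,dt/t\le\lambda I$ for $\lambda\ge1.$

We shall fix a large number $K,$ and afterwards a small $U$ depending on $K.$ The constants in the three cases below do not depend on $K.$ Put
$$L=N+KE,\qquad\theta=E/L\le1/K.$$
For small $U$ we have $\tau(\delta)\ge\delta$ and
\begin{equation}\label{basic}
L\le2r,\qquad r\eps\le E,\qquad\eps\le2\theta.
\end{equation}
In the first two cases we shall show that
\begin{equation}\label{goal}
\sinh l_D(z,w)\le\frac{L\,e^{C(\theta+I)}}{2\sqrt{d(z)d(w)}}.
\end{equation}
This suffices, since $Le^{C\theta}\le N+(K+e^C)E.$
\smallskip

{\it Case 1: $L\le\delta/2.$} Here we use the complex line through $z$ and $w.$ Put $m=L/\delta$ and $B=\langle w-z,n_z\rangle/\delta;$ then $|B|\le m\le1/2.$ With $\tau=\tau(\delta),$
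$$\psi(t)\le\delta\left(\frac t\tau+\frac{t^2}{\tau^2}\right),\qquad\frac r\tau=\frac{r\om(\tau)}\delta\le\theta m,\qquad\psi(\delta)\le2\theta\delta.$$
So $\psi(\delta+r|\lambda|)\le C\theta\delta(1+m^2|\lambda|^2).$ By \eqref{in} with $b=z^*,$ we have $z+\lambda(w-z)\in D$ whenever
$$Q(\lambda):=1+\Re(B\lambda)-C\theta(1+m^2|\lambda|^2)>0.$$
By \eqref{diff} and \eqref{basic}, $Q(1)\ge(1-C\theta)d(w)/\delta.$ For large $K,$ formula \eqref{disc} now yields
$$\sinh l_D(z,w)\le\frac{(1+C\theta)m}{2\sqrt{d(w)/\delta}},$$
which implies \eqref{goal}.
\smallskip

From now on $\delta<2L\le4r.$ For large $K,$ \eqref{diff} gives
$$d(w)\le\delta+N+CE\le3L.$$

{\it Case 2: $\delta<2L$ and $N\ge KE.$} Let
$$\beta=\Im\langle w-z,n_z\rangle,\qquad p=d(z),\qquad q=d(w)+i\beta.$$
By \eqref{diff}, $|q-p-\langle w-z,n_z\rangle|\le CE.$ As $N\ge L/2,$ for large $K$ we get $L/4\le|q-p|\le L$ and $|q|\le3L.$ Consider the normal lines
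$$\nu_z(\zeta)=z+(\zeta-p)n_z,\qquad\nu_w(\zeta)=w+(\zeta-q)n_w,$$
and define, on $\Pi,$
$$\varphi=(1-g)\nu_z+g\nu_w,\qquad g=3\chi^2-2\chi^3,\qquad\chi(\zeta)=\frac{(\zeta-p)(q+L)}{(q-p)(\zeta+L)}.$$
Then $\varphi(p)=z$ and $\varphi(q)=w.$ Put $\rho=|\zeta+L|/L,$ so that $\rho\ge1$ and $|\zeta|\le L\rho.$ The function $\chi$ is bounded by a constant, and
$$1-\chi=\frac{(q-\zeta)(p+L)}{(q-p)(\zeta+L)},\qquad1-g=(1-\chi)^2(1+2\chi).$$
Therefore $|g|\le C$ and
\begin{equation}\label{g}
|g|\le C\frac{|\zeta-p|^2}{L^2\rho^2},\qquad|1-g|\le C\frac{|\zeta-q|^2}{L^2\rho^2}.
\end{equation}

The difference of the two lines is
$$Y=\nu_w-\nu_z=w-z-(q-p)n_z+(\zeta-q)(n_w-n_z).$$
By \eqref{normal} and \eqref{basic}, $|Y|\le Cr\rho$ and $|\langle Y,n_z\rangle|\le CE\rho.$ Consequently, $|\langle Y,n_w\rangle|\le CE\rho$ as well. For $t\le2L\rho$ we also have $|Y|\om(|Y|+t)\le C\rho^2\psi(r)\le CE\rho^2.$ Since $\varphi-\nu_z=gY$ and $\varphi-\nu_w=(g-1)Y,$ it follows from \eqref{g} that on $\Pi,$
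$$[\varphi-\nu_z]_{z,|\zeta|}\le\mu|\zeta-p|^2,\qquad[\varphi-\nu_w]_{w,|\zeta-i\beta|}\le\mu|\zeta-q|^2,$$
where $\mu=CE/L^2=C\theta/L.$ So Lemma \ref{key} applies to $\varphi$ with $u=z,$ and to $\varphi(\cdot+i\beta)$ with $u=w.$

Let $\zeta(s)=x(s)+iy(s)$ be the geodesic of $\Pi$ from $p$ to $q.$ We have $\ell\le2L$ and $x\le4L.$ Thus $\eta(x)+\mu x\le c_0$ for large $K$ and small $U.$ By \eqref{geo}, we may use the lemma with $u=z$ on the first half of the geodesic, and with $u=w$ on the second half. Again by \eqref{geo}, $7x(s)\ge\delta+\min(s,\ell-s).$ Hence \eqref{pull} gives
$$l_D(z,w)\le k_\Pi(p,q)+C\int_\delta^{\delta+\ell/2}\frac{\eta(t)}t\,dt+C\mu\ell\le t_0+C(I+\theta),$$
where $\ds\sinh t_0=\frac L{2\sqrt{d(z)d(w)}}\ge\frac16.$ Now \eqref{goal} follows from \eqref{sinh}.
\smallskip

{\it Case 3: $\delta<2L$ and $N<KE.$} This time the curve enters along one normal and leaves along the other. Let
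$$T=KL\le2K^2E,\qquad p=d(z),\qquad q=T-d(w).$$
We may assume that $K\ge12,$ so that $q-p\ge T/2,$ and that $\om(T)\le1/K.$ Then
\begin{equation}\label{T}
T\eps\le2L,\qquad\psi(r+T)\le4E+4L\le8L.
\end{equation}
With $\chi=(\zeta-p)/(q-p)$ and $g=3\chi^2-2\chi^3,$ define the polynomial map
$$\varphi=(1-g)(z^*+\zeta n_z)+g(w^*+(T-\zeta)n_w)=z^*+\sigma n_z+gZ,$$
where
$$\sigma=(1-g)\zeta+g(T-\zeta),\qquad Z=w^*-z^*+(T-\zeta)(n_w-n_z).$$
Again $\varphi(p)=z$ and $\varphi(q)=w.$

Let $|\zeta|\le3T.$ By \eqref{normal}, \eqref{basic} and \eqref{T},
\begin{equation}\label{Z}
|Z|\le Cr,\qquad|\langle Z,n_z\rangle|+|\langle Z,n_w\rangle|\le CL.
\end{equation}
The difference of the two lines is now $Y=Z+(T-2\zeta)n_z.$ By \eqref{T} and \eqref{Z}, $[Y]_{z,4T}+[Y]_{w,4T}\le CT.$ Moreover, $|g|\le C|\zeta-p|^2/T^2$ and $|1-g|\le C|\zeta-q|^2/T^2.$

It follows that Lemma \ref{key} applies, with $\mu=C/T\ge1/T,$ to $\varphi$ with $u=z$ and to $\varphi(T-\cdot)$ with $u=w.$ Indeed, for such $\mu$ its hypothesis involves only points of the disc $|\zeta|\le3T.$ Let $G=\varphi^{-1}(D).$ We obtain $c_1\in(0,1/2),$ independent of $K,$ such that
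$$\kappa_G(x;1)\le\frac1{2x}+C\frac{\eta(x)}x+\frac CT,\qquad d(z)\le x\le c_1T,$$
and the same bound holds for $\kappa_G(T-x;1)$ when $d(w)\le x\le c_1T.$ Take $K>3/c_1,$ so that these intervals are nonempty.

If $c_1T\le x\le T-c_1T,$ then $0\le g(x)\le1,$ and so $\sigma(x)\ge c_1T.$ Since $|\sigma'|\le C$ for $|\zeta|\le3T,$ there is $c_2\in(0,1)$ such that $\Re\sigma(\zeta)\ge c_1T/2$ for $|\zeta-x|<c_2T.$ For these $\zeta,$ \eqref{T} and \eqref{Z} give
$$(\varphi(\zeta)-z^*)\cdot n_z\ge c_1KL/2-CL,\qquad\psi(|\varphi(\zeta)-z^*|)\le CL.$$
For large $K,$ \eqref{in} shows that $\varphi(\zeta)\in D.$ Thus $\kappa_G(x;1)\le1/(c_2T).$

Integrating over $[p,q]$ and using $T\le2Kr,$ we arrive at
$$l_D(z,w)\le\log\frac T{\sqrt{d(z)d(w)}}+C+CKI.$$
As $T\le2K^2E,$ this proves (a) in the last case.
\smallskip

(b) Suppose that the inequality with $C=j$ fails at $(z_j,w_j),$ where $z_j\to a$ and $w_j\to b.$ The case $a=b\in\partial D$ is excluded by (a). If $a=b\in D,$ then $l_D(z_j,w_j)=O(r)$ and $r=O(E),$ which is again impossible. So $a\neq b.$ Then $r$ and $E$ stay away from $0,$ and a contradiction will follow from
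\begin{equation}\label{far}
2l_D(z_j,w_j)\le-\log d(z_j)-\log d(w_j)+C(1+I).
\end{equation}

Assume first that $a,b\in\partial D.$ As in \cite{NPT}, there is a polynomial map $P$ with
$$P((0,1))\subset D,\quad P(0)=a,\quad P'(0)=n_a,\quad P(1)=b,\quad P'(1)=-n_b.$$
To get it, take a $\mathcal C^1$-smooth path with these properties and approximate it in the $\mathcal C^1$ norm, keeping the $1$-jets at $0$ and $1.$ By transversality, close approximations map $(0,1)$ into $D.$

Let $p_j=d(z_j)$ and $q_j=1-d(w_j).$ Adding cubic polynomials which tend to $0,$ we get maps $\varphi_j\to P$ with
$$\varphi_j(p_j)=z_j,\quad\varphi_j'(p_j)=n_{z_j},\quad\varphi_j(q_j)=w_j,\quad\varphi_j'(q_j)=-n_{w_j}.$$
By Taylor's formula, Lemma \ref{key} applies to $\varphi_j$ with $u=z_j,$ and to $\varphi_j(1-\cdot)$ with $u=w_j,$ where $\mu\ge1$ does not depend on $j.$ This estimates the metric of $\varphi_j^{-1}(D)$ on $[p_j,c_1]$ and $[1-c_1,q_j],$ for a small fixed $c_1>0.$ For large $j,$ a fixed neighborhood of $[c_1,1-c_1]$ lies in $\varphi_j^{-1}(D),$ so the metric is uniformly bounded on that segment. Now \eqref{pull} gives \eqref{far}.

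If $a\in D,$ take $p_j=0,$ drop the conditions on the derivatives at that end, and replace $[c_1,1-c_1]$ by $[0,1-c_1].$ Proceed likewise if $b\in D.$\qed

\section{Proof of Theorem \ref{qh}}

\noindent{\it The lower bound.} Let $\g:[0,\ell]\to D$ join $z$ to $w$ with unit speed. Put $t=d\circ\g$ and $H=\int_0^\ell ds/t(s).$

Suppose first that $\ell\ge2r.$ Since $t(s)\le\min(d(z)+s,\,d(w)+\ell-s),$
$$H\ge2\log\frac{d(z)+d(w)+\ell}{2\sqrt{d(z)d(w)}}\ge v_D^1(z,w)\ge s_D(z,w).$$

Let now $\ell<2r,$ and set $u(s)=\int_0^s\sqrt{1-t'^2}.$ The curve $t+iu$ in $\Pi$ has unit speed, so its quasi-hyperbolic length is $H.$ Hence
$$\sinh\frac H2\ge\frac{\sqrt{(d(w)-d(z))^2+u(\ell)^2}}{2\sqrt{d(z)d(w)}}.$$
By \eqref{der}, $u'=|\g'-t'n_\g|.$ In view of \eqref{normal}, the vector
$$W=w-z-(d(w)-d(z))n_z=\int_0^\ell(\g'-t'n_z)\,ds$$
satisfies $|W|\le u(\ell)+C\eps r.$ Also, $|W\cdot n_z|\le C\eps r$ by \eqref{diff}. Therefore
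$$r^2\le(d(w)-d(z))^2+u(\ell)^2+C\eps r^2.$$
So $\sinh(H/2)\ge(1-C\eps)\sinh(s_D(z,w)/2)$ for every $\g,$ as required.
\smallskip

\noindent{\it The upper bound.} Write $w-z=\alpha n_z+\beta e,$ where $e\perp n_z$ is a unit vector. Choose a unit vector $\tilde e\perp n_w$ with $|\tilde e-e|\le C\eps.$ Let $x+iy$ be the geodesic of $\Pi$ from $p=d(z)$ to $q=d(w)+i\beta,$ as in \eqref{geo}. By \eqref{diff}, $\bigl||q-p|-r\bigr|\le C\eps r.$ In particular, $r/2\le\ell\le2r$ and
\begin{equation}\label{model}
\sinh(h_\Pi(p,q)/2)\le(1+C\eps)\sinh(s_D(z,w)/2).
\end{equation}

Consider two isometric copies of this geodesic,
$$\g_0=z^*+xn_z+ye,\qquad\g_1=w^*+xn_w+(y-\beta)\tilde e.$$
We have $|\g_1'-\g_0'|\le C\eps$ and $\g_1(\ell)-\g_0(\ell)=(d(z)+\alpha-d(w))n_z.$ Thus $|\g_1-\g_0|\le C\eps r.$ Let $g$ be the continuous function which equals $0$ on $[0,\ell/3],$ equals $1$ on $[2\ell/3,\ell],$ and is affine in between. The curve $\g=(1-g)\g_0+g\g_1$ joins $z$ to $w,$ and $|\g'-\g_0'|\le C\eps.$

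As long as $\g$ stays in $D,$ \eqref{normal} and \eqref{der} give $|(d\circ\g)'-x'|\le C\eps.$ Integrate from each end up to the midpoint. By \eqref{geo}, we find that $\g$ never reaches $\partial D,$ and that
\begin{equation}\label{rough}
d(\g(s))\ge x(s)-C\eps\min(s,\ell-s)\ge(1-C\eps)x(s),\quad|\g'|\le1+C\eps.
\end{equation}
Hence $h_D(z,w)\le(1+C\eps)h_\Pi(p,q).$ If $r\le\delta,$ then $h_\Pi(p,q)\le C,$ and the result follows from \eqref{sinh} and \eqref{model}.

Let $r>\delta.$ Then $d(w)\le2r,$ so $h_\Pi(p,q)\ge1/C.$ By \eqref{sinh} and \eqref{model}, it is enough to show that
\begin{equation}\label{excess}
\int_0^\ell\left(\frac{|\g'|}{d(\g)}-\frac1x\right)ds\le C(\eps+J),\qquad J=\int_\delta^{\delta+r}\frac{\om(t)^2}t\,dt.
\end{equation}
On the middle third, $x\ge\ell/21.$ By \eqref{rough}, this part contributes at most $C\eps.$

On the first third, $\g=\g_0$ and $|\g'|=1.$ Put $t=d(z)+s,$ so that $x\le t\le7x.$ By \eqref{normal},
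$$1-n_z\cdot n_\g=\tfrac12|n_z-n_\g|^2\le C\om(t)^2,\qquad|e\cdot n_\g|\le C\eps.$$
The first of these relations is the source of the square. Using \eqref{der} and $|y'|\le\pi t/\ell,$ we obtain
$$(d\circ\g)'=x'\,n_z\cdot n_\g+y'\,e\cdot n_\g\ge x'-C\bigl(\om(t)^2+\eps t/\ell\bigr).$$
The error term is nondecreasing in $s,$ so $x-d(\g)\le Ct(\om(t)^2+\eps t/\ell).$ Together with \eqref{rough}, this gives
$$\frac1{d(\g)}-\frac1x\le C\left(\frac{\om(t)^2}t+\frac\eps\ell\right).$$
The same holds on the last third, with $t=d(w)+\ell-s.$ In both cases $\delta\le t\le2(\delta+r),$ and the integral of $\om(t)^2/t$ over this interval is at most $J+C\eps^2.$ This proves \eqref{excess}.\qed

\section{Proof of Proposition \ref{sharp}}

The gradient of $\phi(|x'|)$ is $\om(|x'|)x'/|x'|.$ By the concavity of $\om,$ its modulus of continuity is at most $C\om.$ Since $d(se_1)/s\to1,$ for any fixed $c,t>0$ we have
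\begin{equation}\label{v}
v_D^c(se_1,te_1)=\log(1/s)+O(1),\qquad s\to0.
\end{equation}

(a) The first coordinate maps $D$ into $G=\{\Re\zeta>\phi(|\Im\zeta|)\}.$ By symmetry, the positive real axis is a geodesic of $G.$ Let $u>0$ be small and $b=\om(u/2).$ Since $\phi(y)\ge b(y-u/2)$ for $y\ge0,$ the domain $G$ lies in the sector $\{\Re\zeta+bu/2>b|\Im\zeta|\},$ whose opening is $\pi-2\arctan b.$ As $2/\pi-1/2>1/10,$ it follows that
$$2u\kappa_G(u;1)\ge\frac1{(1-\frac2\pi\arctan b)(1+b/2)}\ge1+\frac b{10}\ge1+\frac{\om(u)}{20}.$$
Hence, for small $t>s>0,$
$$2k_D(se_1,te_1)\ge\log\frac ts+\frac1{20}\int_s^t\frac{\om(u)}u\,du.$$
Let $s\to0$ and compare with \eqref{v}.
\smallskip

(b) The function $d$ is concave on $D$ and even in $x'.$ So $d(x)\le d(x_1e_1),$ and
$$h_D(se_1,te_1)\ge\int_s^t\frac{du}{d(ue_1)}.$$
Let $u>0$ be small, $b=\om(u^2)$ and $y=ub/4.$ If $b\ge4u,$ then $y\ge u^2,$ and so $u\ge\phi(y)\ge y\om(y)/2\ge yb/2.$ In this case
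$$d(ue_1)^2\le(u-\phi(y))^2+y^2\le u^2-u\phi(y)+y^2\le u^2(1-b^2/16).$$
If $b<4u,$ we use $d(ue_1)\le u.$ In both cases $d(ue_1)^2\le u^2(1-b^2/16+u^2),$ whence $u/d(ue_1)\ge1+b^2/32-u^2/2.$ Therefore
$$h_D(se_1,te_1)\ge\log\frac ts+\frac1{64}\int_{s^2}^{t^2}\frac{\om(u)^2}u\,du-t^2,$$
and we conclude as in (a).
\smallskip

(c) Let $|a|=1.$ In the unit ball, for $z=(1-s)a,$ $w=(1-t)a$ and any fixed $t\in(0,1),$
$$\lim_{s\to0}\,(2k(z,w)-v^1(z,w))=\log\frac2{2-t}>0.$$

In the exterior of the closed unit ball,
$$\frac1{d(x)}=\frac2{|x|^2-1}+\frac1{|x|+1},$$
and the first summand is the hyperbolic density. Hence, for $|z|<2$ and $|z-w|<1,$
$$h(z,w)\ge2\sinh^{-1}\frac{|z-w|}{\sqrt{(|z|^2-1)(|w|^2-1)}}+\frac{|z-w|}4.$$
Let $z\to a$ and $w\to a',$ where $a'\neq a$ is any nearby point of the sphere. Then $\liminf(h-v^1)\ge|a-a'|/4>0.$\qed

\begin{thebibliography}{9}

\bibitem{EN} A. Edigarian, N. Nikolov, {\it Lempert and pluricomplex Green functions near non-semipositive boundary points}, arXiv:2611.15261.

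\bibitem{FR} F. Forstneri\v c, J.-P. Rosay, {\it Localization of the Kobayashi metric and the boundary continuity of proper holomorphic mappings}, Math. Ann. 279 (1987), 239--252.

\bibitem{KNO} \L. Kosi\'nski, N. Nikolov, A. Y. \"Okten, {\it Precise estimates of invariant distances on strongly pseudoconvex domains}, arXiv:2308.09143.

\bibitem{NA} N. Nikolov, L. Andreev, {\it Estimates of the Kobayashi and quasi-hyperbolic distances}, Ann. Mat. Pura Appl. 196 (2017), 43--50; arXiv:1510.01571.

\bibitem{NPT} N. Nikolov, P. Pflug, P. J. Thomas, {\it Upper bound for the Lempert function of smooth domains}, Math. Z. 266 (2010), 425--430; arXiv:0810.4023.

\bibitem{NT1} N. Nikolov, P. J. Thomas, {\it Boundary behavior of the quasi-hyperbolic metric}, Ann. Acad. Sci. Fenn. Math. 43 (2018); arXiv:1601.04171.

\bibitem{NT2} N. Nikolov, P. J. Thomas, {\it Optimal bounds for the Kobayashi distance near $\mathcal C^2$-smooth boundary points}, J. London Math. Soc. 114 (2026), e70732; arXiv:2506.06507.

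\bibitem{NTA} N. Nikolov, M. Trybu\l a, L. Andreev, {\it Boundary behavior of invariant functions on planar domains}, Complex Var. Elliptic Equ. 61 (2016).

\end{thebibliography}

\end{document}
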